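# G-Formula for Large Clusters under Unmeasured Confounding: Identifying Herd Effects from Direct Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Public health programs need to know how much disease would be prevented, directly and indirectly, by raising the coverage of a vaccine or of bed nets. G-formula and weighting methods for partial interference answer this question by comparing clusters with different coverage, so they require coverage to vary and to be unconfounded. This paper shows that for a contagious outcome neither requirement is necessary. In a nonparametric transmission model for large clusters, the effect of every increase in coverage is identified from a single cross-section of risks in treated and untreated individuals. Coverage may be the same in all clusters, or may depend arbitrarily on unmeasured transmission intensity. An explicit estimator is proposed. With $m$ clusters and $n$ individuals sampled per arm in each, it attains the minimax rate $m^{-1/2}+n^{-1}$ up to logarithmic factors. Once $n$ slightly exceeds $\sqrt m$, it is asymptotically as precise as if each cluster's counterfactual risk had been observed. With two suitably different population strata, identification extends to unknown distributions of both susceptibility and protection, and fails only for purely all-or-nothing protection. Sharp bounds are derived when transmission crosses cluster boundaries.

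***Keywords:*** Causal inference; G-formula; Herd immunity; Minimax rate; Schröder's equation; Unmeasured confounding

## 1 Introduction

An intervention against an infectious disease protects its recipients and, by removing sources of infection, their neighbors as well. The second benefit is a form of interference between individuals. It is usually studied under partial interference, where the population splits into clusters and treatment has no effect outside the recipient's cluster (Sobel, 2006; Hudgens and Halloran, 2008). In the standard account of study designs, comparing treated and untreated members of one cluster measures the direct effect. Indirect (herd) and overall effects require comparing clusters with different coverage (Halloran and Struchiner, 1991).

Methods for observational studies follow this account. Weighting estimators (Tchetgen Tchetgen and VanderWeele, 2012; Papadogeorgou et al., 2019; Barkley et al., 2020) and efficient estimators (Park and Kang, 2022; Lee et al., 2023) assume positivity and no unmeasured confounding at the cluster level. The nonparametric theory of Lee et al. also takes cluster sizes to be bounded. Kilpatrick et al. (2021) accommodate large clusters with a parametric g-formula, again assuming no unmeasured confounding. Other approaches use richer data, such as infection times (Cai et al., 2021) or observed prices together with randomized price perturbations (Munro et al., 2021).

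The present work is motivated by the analysis of Kilpatrick et al., who used a survey of 395 clusters in the Democratic Republic of the Congo. They estimated that raising bed net use from 55% to 80% would change malaria risk among non-users by $-0.011$ (95% CI $-0.045$, $0.023$). An effect near zero could also arise if nets are used most where mosquitoes are most abundant, and mosquito abundance was not among the measured covariates. The survey does, however, record the risk in both users and non-users. The question addressed here is whether such within-cluster comparisons determine the population-level effects by themselves.

They do, under assumptions about transmission that replace the usual assumptions about coverage. The treated members of one cluster have the same risk as the untreated members of another cluster where transmission is weaker. Iterating this correspondence recovers the unknown relation between risk and the force of infection. Contagion then determines the transmission intensity of each affected cluster, and hence its risk at any higher coverage.

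Several ingredients have precedents. Calibrating a parametric transmission model to prevalence is classical (Anderson and May, 1991; Smith et al., 2007). Gomes et al. (2014) proposed comparing vaccinated and unvaccinated risks across exposure levels to learn how protection is distributed. The iteration is due to Koenigs (1884), and Elbers and Ridder (1982) used the same device to identify the mixed proportional hazards model. The contributions here are the nonparametric identification of policy effects under cluster-level confounding, the minimax theory, and the extensions to unknown heterogeneous protection and to transmission between clusters.

Section 2 gives the model and the results. Section 3 works through an example, and Section 4 discusses limitations. The longer proofs are in the Appendix.

## 2 Methods

### 2.1 Estimands and Effects of Interest

Consider $m$ independent and identically distributed large clusters. In cluster $i$, let $S_i$ be the proportion treated, $P_i$ the risk of infection among the untreated, and $Q_i$ the risk among the treated. The overall risk is $Y_i=(1-S_i)P_i+S_iQ_i$. The case $S_i=0$ is allowed, and describes a trial site where a negligible share of residents is treated.

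Let $P_i(s)$, $Q_i(s)$ and $Y_i(s)$ be the risks if members of the cluster were treated independently with probability $s$. Their values at $s=S_i$ are the factual ones. A policy is a known function $\pi$ with $\pi(s)\ge s$, which moves cluster $i$ to coverage $\pi_i=\pi(S_i)$. Examples are full coverage, a minimum coverage level, and an upward shift on the logit scale as in Kilpatrick et al. The targets are the population and sample means
$$\mu(\pi)=E\{Y_i(\pi_i)\},\qquad \bar\mu(\pi)=\frac1m\sum_{i=1}^mY_i(\pi_i).$$
Overall effects are differences of these means between two policies. Replacing $Y_i$ by $P_i$ or $Q_i$ gives the effects when untreated or when treated.

### 2.2 Assumptions and Identifiability

**Assumption 1 (Force of infection).** There are unobserved $\Lambda_i(s)\ge0$ such that $P_i(s)=r\{\Lambda_i(s)\}$. The unknown function $r:[0,\infty)\to[0,1]$ is continuous and strictly increasing, and $r(\lambda)/\lambda$ is strictly decreasing with limit 1 at zero.

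**Assumption 2 (Proportional protection).** $Q_i(s)=r\{\theta\Lambda_i(s)\}$ for an unknown $\theta\in(0,1)$.

**Assumption 3 (Contagion).** For an unobserved intensity $B_i>0$, $\Lambda_i(s)$ is the largest solution of
$$\lambda=B_i\,y(s,\lambda),\qquad y(s,\lambda)=(1-s)r(\lambda)+s\,r(\theta\lambda).\tag{1}$$

**Assumption 4 (Range of transmission).** The support of $\Lambda_i=\Lambda_i(S_i)$ is an interval $[0,\bar\lambda]$ with $0<\bar\lambda<\infty$.

Nothing is assumed about the dependence between $B_i$ and $S_i$.

Assumption 1 allows unmeasured differences in susceptibility. For any law of a frailty $\xi\ge0$ with mean one, it covers the epidemic final-size curve $1-Ee^{-\xi\lambda}$ and the endemic curve $E\{\xi\lambda/(1+\xi\lambda)\}$. The slope of one at zero only fixes the units of $\lambda$. Assumption 2 says that treatment blocks a fixed share of exposures, and that treated and untreated members of the same cluster are otherwise comparable. Assumption 3 says that infections come from infected members of the cluster, in proportion to their number. Each of these assumptions is relaxed in Sections 2.4 and 2.5.

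The ratio $y(s,\lambda)/\lambda$ decreases strictly from $1-s+s\theta$ to zero. Hence $\Lambda_i(s)>0$ exactly when the reproduction number $R_i(s)=B_i(1-s+s\theta)$ exceeds one, and $\Lambda_i(s)$ is nonincreasing in $s$.

The model is the limit of a finite-cluster model of the type introduced by Sellke (1983). Give $N$ individuals thresholds $E_j$ with distribution function $r$, independent of each other, of $B$ and of treatment. Under treatment vector $\mathbf a$, individual $j$ is infected if $E_j\le\theta^{a_j}\lambda$, where $\lambda$ is the largest solution of
$$\lambda=BN^{-1}\textstyle\sum_j1(E_j\le\theta^{a_j}\lambda).$$
By symmetry, this model satisfies the weak stratified interference assumption of Kilpatrick et al. If the proportion treated tends to $s$, the right side converges uniformly to $By(s,\lambda)$ by the Glivenko–Cantelli theorem. This limit lies above the diagonal on $(0,\Lambda(s))$ and below it beyond $\Lambda(s)$, so the solution converges to $\Lambda(s)$.

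**Theorem 1.** *Under Assumptions 1–4, the support of $(P_i,Q_i)$ is the graph of a function $\varphi$ on $[0,\bar p]$, where $\bar p=r(\bar\lambda)$. Let $\varphi_k$ be its $k$th iterate, with $\varphi_0(p)=p$. Let $\rho(p)=\varphi(p)/p$ be the relative risk, extended to zero by continuity. Define*
$$H(p)=\prod_{k=0}^\infty\frac{\rho\{\varphi_k(p)\}}{\rho(0)},\qquad G(p,s)=\frac{H(p)}{1-s+s\rho(p)},\tag{2}$$
$$T(p,s,s')=\sup\{q\in[0,p]:G(q,s')\le G(p,s)\},\qquad\sup\emptyset=0.\tag{3}$$
*Then $\theta=\rho(0)$ and $r^{-1}(p)=pH(p)$. For every $s'\ge S_i$,*
$$P_i(s')=T(P_i,S_i,s'),\qquad Q_i(s')=\varphi\{P_i(s')\}.$$
*Consequently all effects in Section 2.1 are identified from the law of $(S_i,P_i,Q_i)$.*

*Proof.* We have $Q_i=\varphi(P_i)$ for the continuous function $\varphi(p)=r\{\theta r^{-1}(p)\}$, and $P_i$ has support $[0,\bar p]$. Fix $p=r(\lambda)>0$. Then $\rho(p)=r(\theta\lambda)/r(\lambda)$, which tends to $\theta$ as $p\to0$. Also $\varphi_k(p)=r(\theta^k\lambda)$, so the product of the first $J$ factors in (2) telescopes to
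$$\frac{\varphi_J(p)}{\theta^Jp}=\frac{r(\theta^J\lambda)}{\theta^Jp}\longrightarrow\frac\lambda p.$$
It follows that $G\{r(\lambda),s\}=\lambda/y(s,\lambda)$. This is strictly increasing in $\lambda$ and increasing in $s$.

If $P_i>0$, equation (1) gives $B_i=G(P_i,S_i)$, and so $G(P_i,s')\ge B_i$. When $G(0,s')<B_i$, the risk $P_i(s')$ is the unique root of $G(\cdot,s')=B_i$, and this root lies in $(0,P_i]$. Otherwise $P_i(s')=0$. Both cases agree with (3). If $P_i=0$, then $P_i(s')=0$ by monotonicity. ∎

The function $\Psi(p)=pH(p)$ is Koenigs's solution of Schröder's equation $\Psi\circ\varphi=\theta\Psi$. Write $F(p,s,s')=(1-s')T+s'\varphi(T)$ with $T=T(p,s,s')$. The theorem gives the g-formula
$$\mu(\pi)=E\{F(P_i,S_i,\pi_i)\},\tag{4}$$
which standardizes over the recovered intensities. It uses no comparison between coverage levels. The model also has a testable implication: the pairs $(P_i,Q_i)$ must lie on a single curve, whatever the coverage.

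### 2.3 Inference

Suppose $S_i$ is known, and a survey measures infection in $n$ untreated and $n$ treated members of each cluster, with $n$ even. Given the cluster-level variables, these outcomes are independent Bernoulli variables with means $P_i$ and $Q_i$. Write $L=\log m$.

**Assumption 5 (Regularity).** The bound $\bar p<1$ is known, and for a constant $C_0$:

- (a) $1/C_0\le\theta\le1-1/C_0$. On $[0,\bar\lambda]$, $r$ is three times continuously differentiable, with $r'\ge1/C_0$, $-C_0\le r''\le-1/C_0$ and $|r'''|\le C_0$.
- (b) Apart from a possible atom at zero, $P_i$ has a density between $1/C_0$ and $C_0$ on $(0,\bar p]$.
- (c) $\Pr\{P_i>0,\ |R_i(\pi_i)-1|\le u\}\le C_0u$ for all $u>0$.

Condition (c) prevents clusters from accumulating at the elimination threshold of the policy.

The estimator is constructed in three steps.

1. Split each untreated sample in half, giving proportions $\tilde P_i$ and $\hat P_i$. Let $\hat Q_i$ be the proportion infected in the treated sample. Set
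$$h_0=7(L/n)^{1/2}+\{L/(mn)\}^{1/6},\qquad J=\lfloor\bar p/(4h_0)\rfloor,\qquad h=\bar p/(4J).$$
For $j=1,\dots,J$, let $I_j=\{i:(4j-3)h\le\tilde P_i\le(4j-2)h\}$ and
$$\hat x_j=\frac{\sum_{I_j}\hat P_i^2}{\sum_{I_j}\hat P_i},\qquad\hat\rho_j=\frac{\sum_{I_j}\hat Q_i}{\sum_{I_j}\hat P_i}.$$
Let $\hat\rho$ interpolate the points $(\hat x_j,\hat\rho_j)$ linearly, with the two end segments extended to cover $[0,\bar p]$.

2. Starting from $p_0=p$, iterate $p_{k+1}=p_k\hat\rho(p_k)$. Let $\hat H(p)$ be the product of $\hat\rho(p_k)/\hat\rho(0)$ over all $k$ with $p_k>1/(mn)$.

3. Obtain $\hat G$, $\hat T$ and $\hat F$ by substituting $\hat\rho$ and $\hat H$, and set
$$\hat\mu(\pi)=\frac1m\sum_{i=1}^m\hat F\{\min(\hat P_i,\bar p),S_i,\pi_i\}.$$

If a step is undefined, or if $\hat\rho$ leaves $(0,1)$, all fitted values are set to zero.

**Theorem 2.** *Under Assumptions 1–5, for $m\ge3$ and $2\le n\le m^4$,*
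$$E|\hat\mu(\pi)-\bar\mu(\pi)|\le C\left\{\frac{L^2}{n}+\frac{L^{4/3}}{(mn)^{1/3}}\right\},$$
*where $C$ depends only on $C_0$ and $\bar p$. If also $n/(\sqrt m\,L^4)\to\infty$, then*
$$\sqrt m\{\hat\mu(\pi)-\mu(\pi)\}\to_dN\big(0,\operatorname{Var}\{Y_i(\pi_i)\}\big),$$
*and the sample variance of the fitted values is consistent for the limiting variance. The same holds for the means when untreated and when treated, and for differences between policies.*

The limiting variance is what one would obtain by observing every $Y_i(\pi_i)$ and averaging. Wald intervals therefore need no correction for estimating $r$ or $\theta$. The restriction $n\le m^4$ only limits how much of the data is used.

**Theorem 3.** *Take $\bar p=3/4$, $\pi\equiv1$ and $C_0$ sufficiently large. There is $c>0$ such that, for all large $m$ and $2\le n\le m^4$, the worst-case mean absolute error of any estimator over Assumptions 1–5 is at least*
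$$c\{(mn)^{-1/3}+n^{-1}L^{-5/2}\}\quad\text{for }\bar\mu(\pi),$$
$$c\{m^{-1/2}+(mn)^{-1/3}+n^{-1}L^{-5/2}\}\quad\text{for }\mu(\pi).$$

Note that $(mn)^{-1/3}\le m^{-1/2}+n^{-1}$. Up to logarithmic factors, the minimax rates are therefore $(mn)^{-1/3}+n^{-1}$ for the sampled clusters and $m^{-1/2}+n^{-1}$ for the population. Root-$m$ estimation is impossible when $n=o(\sqrt m)$. The proof also shows that knowing $r$ and $\theta$ would improve the population rate by at most logarithmic factors.

### 2.4 Population Strata

Observed strata, such as age groups, allow Assumptions 1, 2 and 4 to be weakened. Suppose each cluster has $K$ strata of known relative sizes, so that $P_i$, $Q_i$ and $S_i$ are $K$-vectors. The strata share one force of infection, and Assumption 3 holds with $y$ equal to the overall risk. Throughout this subsection, every risk curve is continuous and strictly increasing, has a strictly decreasing ratio to $\lambda$, and has a finite positive slope at zero. Treatment never raises risk, and policies never lower coverage in any stratum.

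For a cluster with $Y_i>0$, let $f_i(t)$ be the overall risk at the new coverage and at force of infection $t\Lambda_i$, divided by $Y_i$. By (1), the new force of infection is $\tau_i\Lambda_i$, where
$$\tau_i=\text{the largest fixed point of }f_i\text{ in }[0,1].\tag{5}$$
Policy effects are thus identified whenever the cluster's risks at force $t\Lambda_i$ are identified for $0\le t\le1$.

First, any stratum variable that multiplies exposure can take over the role that treatment plays in Theorem 1.

**Corollary 1.** *Suppose $K=2$, the untreated curves are $r(\lambda)$ and $r(\zeta\lambda)$ for an unknown $\zeta\in(0,1)$, and Assumption 4 holds. Then policy effects are identified with no further restriction on the two treated curves.*

*Proof.* The argument for (2), applied to the two untreated risks, identifies $r$ and $\Lambda_i$. The treated curves are then the graphs of the treated risks against $\Lambda_i$. ∎

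Second, unmeasured confounders may change the shape of the curves and the efficacy of treatment, as well as the intensity.

**Theorem 4.** *Let $U_i$ be an unobserved variable in a separable metric space, and suppose*
$$P_i(s)=r\{U_i,\Lambda_i(s)\},\qquad Q_i(s)=r\{U_i,\theta(U_i)\Lambda_i(s)\}.$$
*Here $r(u,\lambda)\in[0,1]^K$ and $\theta(u)\in(0,1)$ are unknown continuous functions, and each $r(u,\cdot)$ is analytic near $[0,\infty)$. Assume that*

1. *the support of $(U_i,\Lambda_i)$ is closed under $(u,\lambda)\mapsto(u,\theta(u)\lambda)$;*
2. *the support of $(P_i,Q_i)$ is the graph of a function $\varphi$.*

*Then policy effects are identified, whatever the dependence among $U_i$, $B_i$ and $S_i$.*

*Proof.* By continuity, each $(u,\lambda)$ in the support of $(U_i,\Lambda_i)$ gives a point $(r(u,\lambda),r(u,\theta(u)\lambda))$ on the graph of $\varphi$. By condition 1 and induction,
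$$\varphi_k(P_i)=r\{U_i,\theta(U_i)^k\Lambda_i\}.$$
If $P_i\ne0$, the ratio of the first coordinates of successive iterates tends to $\theta(U_i)$. The analytic function $t\mapsto r(U_i,t\Lambda_i)$ is therefore known at the points $\theta(U_i)^k$. These accumulate at zero, so the function is determined. Now apply (5). ∎

Condition 2 concerns only the observed law, and is thus testable. It holds when the support of $(U_i,\Lambda_i)$ is compact and $r$ is one-to-one on the part where $\lambda>0$.

Third, protection may differ among individuals. Let $K=2$, and suppose an individual in stratum $z$ with treatment $a\in\{0,1\}$ is infected with probability
$$1-\exp(-\xi\,\Theta^a\lambda),\tag{6}$$
where $\Theta^0=1$. The frailty $\xi>0$ has an unknown law in each stratum, with $E_ze^{\epsilon\xi}<\infty$ for some $\epsilon>0$. The multiplier $\Theta\in[0,1]$ is independent of $\xi$ and has the same unknown law in both strata, with $E\Theta>0$. None of these laws depends on the cluster.

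**Theorem 5.** *In model (6), suppose the support of $\Lambda_i$ has a finite accumulation point and*
$$E_1\xi^k/E_1\xi\ne E_2\xi^k/E_2\xi\quad\text{for all }k\ge2.\tag{7}$$

- *(a) If $\Pr(0<\Theta<1)>0$, then all policy effects are identified. So are the law of $\Theta$ and, up to a common scale, both frailty laws.*
- *(b) If $\Theta\in\{0,1\}$ almost surely, another model of the form (6) has the same observed law. In that model, $Y_i(s)$ is never smaller for $s\ge S_i$, and is strictly larger whenever $0<\Lambda_i(s)<\Lambda_i$.*

Under (7), purely all-or-nothing protection is thus the only obstruction to identification. Condition (7) holds if the size-biased frailty laws are strictly stochastically ordered, for instance if one is a rescaling of the other. Part (a) needs no clusters with low transmission.

### 2.5 Transmission Within and Between Clusters

Return to Assumptions 1, 2 and 4. The identification of $r$, $\theta$ and $\Lambda_i$ in Theorem 1 does not use Assumption 3, so these quantities remain identified when that assumption is changed.

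A bed net may also reduce transmission from its user. In that case formula (4) understates the benefit of raising coverage.

**Proposition 1.** *Suppose $r(\theta\lambda)$ in (1) is multiplied by an unknown relative infectiousness $\kappa_i\in(0,1]$. Given the observed data, the risks at any coverage $s\ge S_i$ are nondecreasing in $\kappa_i$. Hence Theorem 1 gives sharp upper bounds on these risks.*

Partial interference can be dropped as well. Treat $r$, $\theta$ and the $\Lambda_i$ as known, and suppose
$$\Lambda_i=\sum_{k=1}^mB_{ik}Y_k$$
for an unknown nonnegative matrix $(B_{ik})$. Clusters without infection remain so when coverage rises, and are omitted. The share of cluster $i$'s force of infection that comes from cluster $k$ is $w_{ik}=B_{ik}Y_k/\Lambda_i$. Every stochastic matrix $w$ is compatible with the data.

Let $f_k(t)=y(\pi_k,t\Lambda_k)/Y_k$. Under the policy, the forces of infection fall to $t_i\Lambda_i$, where $(t_i)$ is the largest solution in the unit cube of
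$$t_i=\sum_kw_{ik}f_k(t_k).\tag{8}$$

**Theorem 6.** *Suppose only that $w_{ii}\ge1-\eta$ for all $i$, where $0\le\eta\le1$. Let $\tau_k$ be as in (5), and let $t_i^*(u)$ be the largest solution in $[0,1]$ of $t=(1-\eta)f_i(t)+\eta u$. Then*
$$t_i^*\big(\min_k\tau_k\big)\le t_i\le t_i^*\big(\max_k\tau_k\big).$$
*Each side is attained for all $i$ simultaneously by an admissible $w$. Substituting the bounds into $y(\pi_i,t_i\Lambda_i)$ therefore gives sharp bounds on $\bar\mu(\pi)$.*

At $\eta=0$ this is Theorem 1. At $\eta=1$ transmission between clusters is unrestricted, and the bounds become $\min_k\tau_k\le t_i\le\max_k\tau_k$.

## 3 A Worked Example

Let $r(\lambda)=\lambda/(1+\lambda)$ and $\theta=1/2$. Suppose nets are targeted at high intensity in such a way that $P_i$ is uniform on $(0,3/4]$ and independent of $S_i$. Then $E(P_i\mid S_i)$ is constant. A g-formula that compares coverage levels reports no effect when untreated, however large the sample.

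The observed curve is $\varphi(p)=p/(2-p)$, from which (2) gives $\theta=1/2$ and $H(p)=1/(1-p)$. Consider a cluster with $S_i=1/2$ and $P_i=3/5$. It has $Q_i=3/7$ and $Y_i=18/35$, and its intensity is $B_i=G(3/5,1/2)=35/12$.

At full coverage, the direct effect alone would lower this cluster's overall risk to $15/35$. Theorem 1 gives the true value, $11/35$. More than half of the benefit is indirect, although the regression on coverage shows no indirect effect.

## 4 Discussion

For a contagious outcome, the relative risks within clusters carry information about herd effects, and under the assumptions above they determine them. A single survey, or an individually randomized trial run at many sites, can then quantify a scale-up that has never been observed.

These assumptions and cluster-level exchangeability do not imply one another. The present approach needs treated and untreated members of a cluster to be comparable, the outcome to be a final size or an endemic equilibrium, and members of a cluster to share one force of infection. It also needs a link between infection and infectiousness. Assumption 3 takes infectiousness to be unrelated to susceptibility, but any link determined by $r$ and $\theta$ could be used instead. Some restriction on the source of infection is unavoidable: if all infection came from an outside reservoir, the observed law could be the same and there would be no herd effect.

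Several limitations remain. Theorems 2 and 3 concern surveys of a small fraction of each large cluster, under the model of Theorem 1. No rates are claimed for the models of Section 2.4, where reliance on analyticity suggests that estimation is harder. Reductions in coverage are not treated, because the intensity of an infection-free cluster is only bounded by the data. No simulations or data analyses are reported. In particular, the survey analyzed by Kilpatrick et al. measured malaria only in young children, so applying (4) to it would require an assumption about transmission from older residents.

## Appendix

Below, $c$ and $C$ are positive constants that depend only on $C_0$ and $\bar p$, and may change from line to line.

### A.1 Proof of Theorem 2

Estimates and targets lie in $[0,1]$. We may therefore assume that $m$ is large and $Lh_0^2$ is small, since otherwise the bound is trivial. Then $J\ge2$ and $h_0\le h\le2h_0$.

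**Smoothness.** Let $A(\lambda)=r(\lambda)/\lambda=\int_0^1r'(u\lambda)\,du$. This function has two bounded derivatives, with $A\ge c$ and $A'\le-c$. For $\lambda=r^{-1}(p)$,
$$H(p)=\frac1{A(\lambda)},\qquad\rho(p)=\frac{\theta A(\theta\lambda)}{A(\lambda)},\qquad\frac1{G(p,s)}=(1-s)A(\lambda)+s\theta A(\theta\lambda).$$
Hence $H$, $\rho$ and $G(\cdot,s)$ have two bounded derivatives, and $\partial G/\partial p\ge c$ uniformly in $s$. Also $\rho\ge\theta$, and $\rho\le1-c$ because $r(\lambda)-r(\theta\lambda)\ge c\lambda$.

**The relative risk curve.** The following statements hold simultaneously outside an event of probability at most $Cm^{-2}$.

By Hoeffding's inequality, $|\tilde P_i-P_i|\le h/4$ for all $i$, since each failure has probability at most $2e^{-nh^2/16}\le2m^{-3}$. As $n\le m^4$, we have $J\le m$ and $mh\ge m^{1/6}$. By Chernoff's bound and Assumption 5(b), the middle half of every bin contains at least $cmh$ of the $P_i$. Thus $|I_j|\ge cmh$, and
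$$P_i\in[(4j-13/4)h,\ (4j-7/4)h]\quad\text{for }i\in I_j.\tag{9}$$
In particular, $W_j=\sum_{I_j}P_i\ge cmh^2$.

Condition on all $(P_i,\tilde P_i)$. Each of $\sum_{I_j}\hat P_i$, $\sum_{I_j}\hat Q_i$ and $\sum_{I_j}P_i\hat P_i$ is a sum of independent variables in $[0,2/n]$, with total variance at most $2W_j/n$. By Bernstein's inequality, each differs from its mean by at most
$$C\{(W_jL/n)^{1/2}+L/n\}\le Ch^2W_j.$$
Here we used $L/(nW_j)\le CL/(mnh^2)\le Ch^4$. Bernstein's inequality also gives $(\hat P_i-P_i)^2\le Ch^2P_i$ for $i\in I_j$, because $L/n\le h^2$ and $P_i\ge3h/4$.

Put $x_j=\sum_{I_j}P_i^2/W_j$. The preceding bounds give
$$\hat x_j=x_j+O(h^2),\qquad\hat\rho_j=\sum_{I_j}\frac{P_i}{W_j}\rho(P_i)+O(h^2)=\rho(x_j)+O(h^2).$$
The last equality is a Taylor expansion about $x_j$, whose linear term vanishes by the definition of $x_j$. Hence $\hat\rho_j=\rho(\hat x_j)+O(h^2)$.

By (9), consecutive nodes $\hat x_j$ are between $2h$ and $6h$ apart, and the end nodes are within $4h$ of $0$ and $\bar p$. Since $\rho''$ is bounded, linear interpolation and extrapolation give
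$$\sup_p|\hat\rho(p)-\rho(p)|\le Ch^2.\tag{10}$$

**The iteration.** By (10), $c\le\hat\rho\le1-c$, so $\hat H(p)$ has at most $CL$ factors. Equation (2) gives
$$\log H(p)=\log\{\rho(p)/\theta\}+\log H\{\varphi(p)\}.$$
Since $|p_{k+1}-\varphi(p_k)|\le Ch^2$ and $\log H$ is Lipschitz,
$$\log H(p_k)-\log H(p_{k+1})=\log\{\hat\rho(p_k)/\hat\rho(0)\}+O(h^2).$$
Sum over the factors of $\hat H$. The remainder is $\log H$ at a point no larger than $1/(mn)$, which is $O\{1/(mn)\}$. Therefore $\sup|\log\hat H-\log H|\le CLh^2$, and $\Delta=\sup|\hat G-G|\le CLh^2$.

**The equilibrium.** Let $s'\ge s$ and $T=T(p,s,s')$. Then $G(T,s')\ge G(p,s)$, with equality if $T>0$. Use $\partial G/\partial p\ge c$. Every $q>T+2\Delta/c$ satisfies $\hat G(q,s')>\hat G(p,s)$. If $T>2\Delta/c$, then $q=T-2\Delta/c$ satisfies $\hat G(q,s')\le\hat G(p,s)$. Thus $|\hat T-T|\le2\Delta/c$, and
$$\sup_{p,\ s\le s'}|\hat F(p,s,s')-F(p,s,s')|\le CLh^2.\tag{11}$$

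**Sampling error in $\hat P_i$.** Let $F_i(p)=F\{\min(p,\bar p),S_i,\pi_i\}$, so that $F_i(P_i)=Y_i(\pi_i)$. This function is Lipschitz. Its second derivative is bounded except at $\bar p$ and at the point $p_i^*$, if there is one, where $G(p_i^*,S_i)=G(0,\pi_i)$. Let $D_i$ be the distance from $P_i$ to the nearest of these points, and put $e_i=\hat P_i-P_i$. Using a one-sided derivative where necessary,
$$|F_i(\hat P_i)-F_i(P_i)-F_i'(P_i)e_i|\le Ce_i^2+C(|e_i|-D_i)_+.$$

If $P_i=0$, then $e_i=0$. If $P_i>0$, then $R_i(\pi_i)=G(P_i,S_i)/G(0,\pi_i)$, and so $|R_i(\pi_i)-1|\le C|P_i-p_i^*|$. Assumptions 5(b) and 5(c) now give $\Pr(P_i>0,D_i\le u)\le Cu$. By Hoeffding's inequality,
$$E(|e_i|-D_i)_+\le\int_0^\infty Cu\cdot2e^{-nu^2}\,du\le C/n.$$
Also $Ee_i^2\le C/n$. The terms $F_i'(P_i)e_i$ are independent, with mean zero and variance at most $C/n$. Combining these facts with (11),
$$E|\hat\mu-\bar\mu|\le C\{Lh^2+n^{-1}+(mn)^{-1/2}+m^{-2}\}.$$
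This is the stated bound, since $m^{-2}\le(mn)^{-1/3}$.

If $n/(\sqrt mL^4)\to\infty$, the bound is $o(m^{-1/2})$, so the central limit theorem for $\bar\mu$ transfers to $\hat\mu$. The fitted values are bounded, and their average absolute error tends to zero in mean. Their sample variance is therefore consistent. Replacing $F$ by $T$ or $\varphi(T)$, and taking differences, proves the remaining claims. ∎

### A.2 Proof of Theorem 3

We use Le Cam's two-point inequality. If laws $\mathbb P_0$ and $\mathbb P_1$ have targets $\nu_0$ and $\nu_1$, possibly functions of the data, then every estimator satisfies
$$E_0|\hat\nu-\nu_0|+E_1|\hat\nu-\nu_1|\ge\int|\nu_1-\nu_0|\,\min(d\mathbb P_0,d\mathbb P_1).$$

All models below have $S_i=0$, so $B_i=H(P_i)$. By (1), $Y_i(1)$ is the solution $q$ of $H(q)=\theta H(P_i)$ when $\theta H(P_i)>1$, and is zero otherwise. The reference model has $r(\lambda)=\lambda/(1+\lambda)$, $\theta=1/2$ and $P_i$ uniform on $(0,3/4]$. In this model
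$$H(p)=\frac1{1-p},\qquad\Psi(p)=\frac p{1-p},\qquad\varphi(p)=\frac p{2-p},\qquad Y_i(1)=(2P_i-1)_+.$$

**The term $(mn)^{-1/3}$.** The difficulty lies near zero, as in the Weibull mixture problem of Ishwaran (1996). Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $\log u$ for $u\ge2$. For a small constant $\epsilon>0$, put
$$b=(mn)^{-1/6},\qquad\delta=\epsilon b^2,\qquad g(\lambda)=\lambda e^{\delta\chi(\lambda/b)}.$$
The alternative model keeps the law of $P_i$, and has $\tilde r=r\circ g^{-1}$ and $\tilde\theta=2^{-1-\delta}$. Thus $\tilde\Psi=g\circ\Psi$ and $\tilde H(p)=H(p)e^{\delta\chi\{\Psi(p)/b\}}$, which is strictly increasing.

On $[0,3]$ we have $g'=1+O\{\delta\log(1/b)\}$, $g''=O(\delta/b)$ and $g'''=O(\delta/b^2)$. Both models therefore satisfy Assumption 5(a) for a fixed $C_0$ and large $m$. Assumption 5(c) holds because $H'$ and $\tilde H'$ are bounded below.

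With $\lambda=\Psi(p)$,
$$\tilde\Psi\{\varphi(p)\}=\tfrac\lambda2e^{\delta\chi\{\lambda/(2b)\}},\qquad\tilde\Psi\{\tilde\varphi(p)\}=\tilde\theta\,\tilde\Psi(p)=\tfrac\lambda2e^{\delta\{\chi(\lambda/b)-\log2\}}.$$
These agree for $\lambda\ge4b$, and otherwise differ by $O(\delta\lambda)$. Since $\tilde\Psi'\ge1$, we obtain $|\tilde\varphi(p)-\varphi(p)|\le C\delta p\,1(p<4b)$.

Reveal all $P_i$ to the estimator. Only the treated samples then distinguish the two models, and the Kullback–Leibler divergence is at most
$$Cmn\int_0^{4b}\delta^2p\,dp\le C\epsilon^2.$$
Choose $\epsilon$ so that the total variation distance is at most $1/4$.

Now fix $p\in(1/2,3/4]$ and let $q=2p-1$. Then $q\le2p/3$, so $\Psi(q)=qH(p)/2\le\Psi(p)/3$. As $\Psi(p)\ge1$ and $b$ is small,
$$\log\tilde H(q)-\log\{\tilde\theta\tilde H(p)\}=\delta\big[\chi\{\Psi(q)/b\}+\log2-\chi\{\Psi(p)/b\}\big]\le\delta\log(2/3).$$
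The function $\log\tilde H$ is increasing and Lipschitz. The alternative value of $Y_i(1)$ therefore exceeds the reference value by at least $c\delta$ when $P_i>1/2$. When $P_i\le1/2$ the reference value is zero, so there is no cancellation.

The values of $\mu$ thus differ by at least $c\delta$. So do the values of $\bar\mu$, on the event that a quarter of the $P_i$ exceed $1/2$. This event has probability at least $3/4$ for large $m$. The two-point inequality gives the lower bound $c(mn)^{-1/3}$ for both targets.

**The term $n^{-1}L^{-5/2}$.** We use moment matching, as in Lepski et al. (1999). Keep $r$ and $\theta$ at their reference values. Let $\mathcal L_d$ be the Legendre polynomial of degree $d=2\lceil L\rceil$, and let $\omega=n^{-1/2}/16$. Give $P_i$ one of the two densities
$$\tfrac43\Big[1\pm\tfrac12\,\mathcal L_d\{(p-\tfrac12)/\omega\}\,1(|p-\tfrac12|\le\omega)\Big].$$
Both lie between $2/3$ and $2$, so Assumption 5 holds.

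Let $\ell_o(p)$ be the probability of the survey outcome $o$ in one cluster, given $P_i=p$. It extends holomorphically to the disc $|z-1/2|\le4\omega$. On this disc, the real parts of $z$ and $\varphi(z)$ stay away from $0$ and $1$, and their imaginary parts are $O(\omega)$. Hence
$$\sum_o|\ell_o(z)|=(|z|+|1-z|)^n\{|\varphi(z)|+|1-\varphi(z)|\}^n\le(1+C\omega^2)^{2n}\le C.$$
By Cauchy's formula, the absolute values of the $k$th Taylor coefficients at $1/2$ sum over $o$ to at most $C(4\omega)^{-k}$. Terms of degree below $d$ integrate to zero against $\mathcal L_d$. The total variation distance between the two single-cluster laws is therefore at most $C4^{-d}\le Cm^{-2}$, and for $m$ clusters it tends to zero.

Integrating Legendre's equation against $u$ gives
$$\int_0^1u\,\mathcal L_d(u)\,du=-\frac{\mathcal L_d(0)}{(d-1)(d+2)}.$$
For even $d$, $|\mathcal L_d(0)|=2^{-d}\binom d{d/2}\ge cd^{-1/2}$. The two values of $\mu$ differ by
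$$\tfrac83\,\omega^2\Big|\int_0^1u\,\mathcal L_d(u)\,du\Big|\ge c\,n^{-1}L^{-5/2},$$
which proves this term for $\mu$.

For $\bar\mu$, note that $E|\bar\mu-\mu|\le m^{-1/2}$. The bound therefore transfers when $n\le c\sqrt m\,L^{-5/2}$ for a small enough $c$. For larger $n$, the term $(mn)^{-1/3}$ is already at least $cn^{-1}L^{-5/2}$.

**The term $m^{-1/2}$.** Keep the reference $r$ and $\theta$, and use the densities $\tfrac43\{1\pm m^{-1/2}(p-3/8)\}$. The Kullback–Leibler divergence for $m$ clusters is below $1/4$ for large $m$. The values of $\mu$ differ by at least $cm^{-1/2}$, because $(2P_i-1)_+$ and $P_i$ are positively correlated under the uniform law. ∎

### A.3 Proof of Theorem 5

Let $r_{az}(\lambda)=1-E_z\exp(-\xi\Theta^a\lambda)$. These functions are analytic near $[0,\infty)$. Each $r_{0z}$ has positive derivative and maps $[0,\infty)$ onto $[0,1)$. Near zero,
$$r_{0z}(\lambda)=\sum_{k\ge1}\beta_{zk}\lambda^k,\qquad r_{1z}(\lambda)=\sum_{k\ge1}M_k\beta_{zk}\lambda^k,$$
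where $\beta_{zk}=(-1)^{k+1}E_z\xi^k/k!$ and $M_k=E\Theta^k$.

**(a)** Take any other model of the form (6) with the same observed law, and mark its components with tildes. The function $g=r_{01}^{-1}\circ\tilde r_{01}$ is an increasing analytic bijection of $[0,\infty)$ with $g'(0)>0$. Rescale the second model so that $g'(0)=1$.

Equality of the observed laws gives $\tilde r_{az}=r_{az}\circ g$ on the support of $\tilde\Lambda_i$. That support is the preimage under $g$ of the support of $\Lambda_i$, so it has a finite accumulation point. By analyticity, $\tilde r_{az}=r_{az}\circ g$ everywhere.

Suppose $g$ is not the identity. Then $g(\lambda)=\lambda+\gamma\lambda^k+O(\lambda^{k+1})$ for some $k\ge2$ and $\gamma\ne0$. The $k$th Taylor coefficients of $\tilde r_{0z}$ and $\tilde r_{1z}$ are $\beta_{zk}+\gamma\beta_{z1}$ and $M_k\beta_{zk}+\gamma M_1\beta_{z1}$. In both strata, the second must equal $E\tilde\Theta^k$ times the first. Cross-multiplying,
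$$(M_k\beta_{1k}+\gamma M_1\beta_{11})(\beta_{2k}+\gamma\beta_{21})=(M_k\beta_{2k}+\gamma M_1\beta_{21})(\beta_{1k}+\gamma\beta_{11}).$$
This simplifies to
$$\gamma\,(M_k-M_1)\,(\beta_{1k}\beta_{21}-\beta_{2k}\beta_{11})=0.$$
The second factor is nonzero because $\Pr(0<\Theta<1)>0$, and the third is nonzero by (7). This contradiction shows that $g$ is the identity.

The four curves and $\Lambda_i$ are thus identified up to a common scale, and (5) identifies the policy effects. The curves $r_{0z}$ determine the frailty laws through their Laplace transforms. The moments $M_k$ determine the law of the bounded variable $\Theta$.

**(b)** Let $g(\lambda)=\lambda+1-e^{-\lambda}$. Put $\tilde\xi=\xi+V$, where $V$ given $\xi$ is Poisson with mean $\xi$, and keep the law of $\Theta$. Then $\tilde\xi$ has a finite exponential moment, and $E_ze^{-\lambda\tilde\xi}=E_ze^{-\xi g(\lambda)}$. Since $\Theta\in\{0,1\}$, we have $r_{1z}=M_1r_{0z}$. Hence $\tilde r_{az}=r_{az}\circ g$ for both values of $a$.

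Set $\tilde B_i=g^{-1}(\Lambda_i)/Y_i$ when $Y_i>0$. Otherwise set $\tilde B_i=B_i/2$, which preserves the reproduction number because $g'(0)=2$. The observed law is unchanged.

On the original scale of $\lambda$, the equilibrium equations of the two models at coverage $s$ are
$$\frac\lambda{\Lambda_i}=\frac{y(s,\lambda)}{Y_i}\qquad\text{and}\qquad\frac{g^{-1}(\lambda)}{g^{-1}(\Lambda_i)}=\frac{y(s,\lambda)}{Y_i}.$$
The function $g^{-1}$ is strictly convex and vanishes at zero, so the second left side is smaller than the first on $(0,\Lambda_i)$. At $\lambda=\Lambda_i$, both left sides equal one and the right side is at most one. If $0<\Lambda_i(s)<\Lambda_i$, the second equation therefore has a root in $(\Lambda_i(s),\Lambda_i]$. If $\Lambda_i(s)$ equals $0$ or $\Lambda_i$, it solves both equations. The claim follows because $y$ is strictly increasing in $\lambda$. ∎

### A.4 Proofs of Proposition 1 and Theorem 6

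**Proposition 1.** Assume $\Lambda_i>0$, since otherwise all risks remain zero. Put $A_0(\lambda)=r(\lambda)/\lambda$ and $A_1(\lambda)=r(\theta\lambda)/\lambda$, both decreasing. Eliminate $B_i$ using the observed equilibrium. The new force of infection is the supremum of those $\lambda\in(0,\Lambda_i]$ for which
$$(1-s)A_0(\lambda)-(1-S_i)A_0(\Lambda_i)+\kappa_i\{sA_1(\lambda)-S_iA_1(\Lambda_i)\}\ge0,$$
or zero if there are none. The expression in braces is nonnegative, so this set grows with $\kappa_i$. The bound is attained at $\kappa_i=1$. ∎

**Theorem 6.** Each $f_k$ is an increasing map of $[0,1]$ into itself, with $f_k(t)/t$ decreasing. Hence $f_k(t)\ge t$ exactly when $t\le\tau_k$. By Tarski's fixed point theorem, the largest fixed point of an increasing self-map of a cube dominates every point that lies below its own image. Write $w_{ik}=(1-\eta)1(i=k)+\eta v_{ik}$ with $v$ stochastic. Let $\tau_-$ and $\tau_+$ be the smallest and largest of the $\tau_k$.

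For the upper bound, let $u=\max_kf_k(t_k)$, attained at $k$. By (8), $t_k\le u=f_k(t_k)$, so $t_k\le\tau_k$ and $u\le f_k(\tau_k)\le\tau_+$. It follows that $t_i\le(1-\eta)f_i(t_i)+\eta\tau_+$ for every $i$. Hence $t_i\le t_i^*(\tau_+)$.

For the lower bound, $f_k(\tau_-)\ge\tau_-$ for every $k$. This implies $t_k^*(\tau_-)\ge\tau_-$, and then $f_k\{t_k^*(\tau_-)\}\ge\tau_-$. The vector with coordinates $t_i^*(\tau_-)$ therefore lies below its image under the right side of (8). Hence $t_i\ge t_i^*(\tau_-)$.

For attainment, choose $k$ with $\tau_k=\tau_-$ or $\tau_k=\tau_+$, and set $v_{ik}=1$ for all $i$. Cluster $k$ then receives no infection from outside, so $t_k=f_k(t_k)=\tau_k=t_k^*(\tau_k)$. Every other coordinate of (8) reduces to the equation defining $t_i^*(\tau_k)$. ∎
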